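\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{PROPOSITION}
\newtheorem{assumption}{ASSUMPTION}
\theoremstyle{definition}
\newtheorem{example}{EXAMPLE}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\Large\bfseries Nonparametric Identification of Demand with\\
Endogenous Product Entry and Unknown Information\par}
\vspace{0.8em}
Claude. Autonomous unpublished manuscript
\end{center}

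\begin{abstract}
\noindent Firms decide whether to offer a product using information about demand and costs that the researcher lacks. Existing corrections for the resulting selection specify this information, restrict its distribution, or rely on regressors with large support. I show that demand and marginal costs are nonparametrically point identified when firms' common information is arbitrary and unknown. Demand, marginal-cost and fixed-cost shocks may have any dependence, the selection among pure-strategy entry equilibria is unrestricted, and the shifters may vary over an arbitrarily small open set. The key is an exact linear equation that links the response of entry to market size with the realized profits of marginal entrants. Firms' information drops out of this equation, and a completeness condition then yields margins and demand. No model of pricing is needed if the units of the cost shifters are known; standard pricing assumptions identify those units otherwise. Without variation in market size, identification can fail. A separate result, requiring large support, covers entry with private information.

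\vspace{0.4em}
\noindent\textbf{Keywords:} Demand estimation; Product entry; Selection bias; Information; Nonparametric identification.

\noindent\textbf{JEL codes:} C14, C34, C36, C57, D22, L13.
\end{abstract}

\section{Introduction}

Prices and quantities are observed only for the products that firms choose to offer. Firms make that choice using forecasts of demand and cost that the researcher does not see. The products in a sample are therefore selected on their unobservables, and the selection moves with the same shifters that normally serve as instruments. Any resulting bias in demand carries over to markups, merger simulations and welfare calculations.

What can be learned in this setting has depended on what one assumes about firms' information. Most applications assume that firms know nothing about demand and marginal-cost shocks when they enter (e.g., Eizenberg, 2014; Fan and Yang, 2020). Ciliberto, Murry, and Tamer (2021) and Li et al.\ (2022) assume that firms know these shocks exactly, and estimate parametric models of entry and pricing. Aguirregabiria, Iaria, and Sokullu (2026), henceforth AIS, formulate the general problem, in which firms observe a latent market state that may reveal anything between nothing and everything. To identify a parametric demand system, they require either an exact finite-mixture representation or a state that consists of jointly normal demand shocks. This leaves open whether demand is identified when the latent state is unrestricted.

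This paper shows that it is, nonparametrically, when firms share their information at entry. The main result, Proposition~\ref{p:main}, allows any number of firms, a latent state of any dimension and distribution, and any dependence among demand, marginal-cost and fixed-cost shocks. It allows any selection among pure-strategy entry equilibria. Besides the usual demand and cost shifters and a completeness condition, it uses market size and one fixed-cost shifter per firm. All of these may vary over an arbitrarily small open set.

The argument has two steps. Call a market \emph{full} if all potential entrants are active, and let $A$ indicate this event. Let $H$ be market size, $z_j$ a shifter of firm $j$'s fixed cost measured in money, and $\pi_j(s,p)$ its variable profit per consumer at shares $s$ and prices $p$. The first step rests on the identity
\begin{equation}\label{e:intro}
\frac{\partial}{\partial H}\,\E[A\mid e]
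\;=\;
-\sum_{j=1}^{J}\frac{\partial}{\partial z_j}\,\E[A\,\pi_j(s,p)\mid e],
\end{equation}
where $e$ collects the exogenous variables. An increase in market size fills the markets in which some firm was indifferent about entering, at a rate proportional to that firm's expected profit per consumer. A fall in that firm's fixed cost fills the same markets and reveals the outcomes realized in them. Forecasts are correct on average, so realized profit can replace expected profit. What remains is a linear equation whose only unknown is the function $\pi$. Parallel equations determine the derivatives of $\pi$ with respect to product quality and cost. In the second step, profit gives marginal cost, and the derivatives of profit give the gradient of inverse demand. The selection bias is never modeled.

Further results show that variation in market size cannot be dropped, identify the units of the cost shifters, and verify completeness from primitives. Equation~\eqref{e:intro} also gives moment equalities for parametric demand that require no solution of the entry or pricing game.

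The approach has costs. It uses only full markets, so it is best suited to markets with few potential entrants. It requires rational expectations, and fixed costs that do not depend on market size or on the demand and marginal-cost shifters. It also does not cover Bayesian Nash entry with private shocks, which AIS allow. For that case I prove a separate result that again leaves the latent state unrestricted, but needs large support and thin tails.

The paper relates to two strands of literature. The first studies the identification of demand. Berry and Haile (2014, 2018) treat an exogenous set of products, and I adopt their index structure. Borusyak, Chen, Hull, and Lei (2026) allow endogenous characteristics, given price instruments that are conditionally independent of the demand index. Cost shifters that firms see before entering generally lose this property in the selected sample. Ciliberto, Murry, and Tamer (2021) give conditions for point identification under selection that rely on regressors with large support. To my knowledge, no earlier result identifies nonparametric demand from local variation when firms select on unknown information.

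The second strand learns about payoffs from participation decisions. The use of market size to measure profits is due to Bresnahan and Reiss (1991), and the use of outcomes that are immune to multiplicity follows Tamer (2003). The closest antecedents of \eqref{e:intro} are single-agent results. D'Haultf{\oe}uille and Maurel (2013a) and Eisenhauer, Heckman, and Vytlacil (2015) use the indifference of marginal agents with imperfect information to recover costs from observed earnings. Allen and Rehbeck (2019) obtain identification from the envelope theorem, and Lee and Salani\'e (2018) differentiate selection probabilities with several thresholds. Here the payoff is an unknown function of equilibrium outcomes, and several firms interact. Replacing expected by realized profits is the idea behind the moment inequalities of Pakes, Porter, Ho, and Ishii (2015) and Dickstein and Morales (2018). Those papers, like the information-robust analyses of games by Magnolfi and Roncoroni (2023) and Koh (2023), generally obtain bounds. I obtain equalities.

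Section~\ref{s:model} presents the model, and Section~\ref{s:selection} derives the equations on which the analysis rests. Section~\ref{s:id} contains the identification results, and Section~\ref{s:concl} concludes. Proofs are in the Appendix.

\section{Model}\label{s:model}

There are $J\geq1$ single-product potential entrants. In each of many independent markets, firms decide whether to enter, any remaining uncertainty is resolved, and active firms set prices. The researcher observes the entry decisions $a\in\{0,1\}^J$, the prices and shares of active firms, and
\[
e=(x,w,z,H)\in\R^J\times\R^J\times\R^J\times(0,\infty).
\]
The vectors $x$, $w$ and $z$ shift demand, marginal costs and fixed costs, and $H$ is market size. All other observables, including the identity of the potential entrants, are held fixed. I suppress the market subscript and write $A=\prod_j a_j$.

The vector $e$ has a density that is positive on $\cE=\cO\times\cZ\times\cH$. Here $\cO\subseteq\R^{2J}$, $\cZ\subseteq\R^J$ and $\cH\subseteq(0,\infty)$ are nonempty open boxes containing values of $(x,w)$, $z$ and $H$. They may be arbitrarily small. Only markets with $e\in\cE$ are used.

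\subsection{Demand}

In a full market, quantities per consumer are
\[
s=\sigma(\delta,p),\qquad \delta=x+\xi,
\]
where $\xi\in\R^J$ is unobserved and $\sigma$ is an unknown, continuously differentiable function. The unit coefficient on $x_j$ sets the scale of $\delta_j$. The location of $\delta$ is also a normalization, because I do not restrict the mean of $\xi$.

\subsection{Price competition}

Marginal cost does not depend on output. Marginal and fixed costs are
\[
mc_j=C(\varphi_j r_j),\qquad r_j=w_j+\omega_j,\qquad fc_j=\gamma_j z_j+\varepsilon_j,
\]
where $\omega$ and $\varepsilon$ are unobserved, $\varphi_j\neq0$ and $\gamma_j>0$. The link $C$ is known and continuously differentiable, with $C'>0$. The leading cases are the identity and the exponential. Let $\Gamma=\diag(\gamma_1,\dots,\gamma_J)$.

Conduct is left unspecified. As in Berry and Haile (2014), I assume only that shares and prices determine the demand and cost indexes. Fix an open connected set $\cY\subseteq\R^{2J}$ of outcomes $y=(s,p)$ and a continuous function $\rho:\cY\to[1,\infty)$. Let $\cG$ be the linear space of continuous functions $g:\cY\to\R$ such that $|g|/\rho$ is bounded. For a map $\Psi=(h,k):\cY\to\R^J\times\R^J$ with nonsingular Jacobian, define
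\begin{equation}\label{e:pi}
\pi_j(y)=s_j\big[p_j-C(\varphi_jk_j(y))\big],\qquad
\big(\Pi_\delta(y),\,\Pi_r(y)\big)=D\pi(y)\,[D\Psi(y)]^{-1},
\end{equation}
where $\Pi_\delta$ and $\Pi_r$ are $J\times J$ matrices.

\begin{assumption}[Outcomes of full markets]\label{a:out}\leavevmode
\begin{itemize}
\item[a.] There is a continuously differentiable $\Psi=(h,k)$ with nonsingular Jacobian such that $\sigma(h(y),p)=s$ for all $y=(s,p)\in\cY$. The outcome that would occur with all firms active is a random, continuously differentiable function $Y(\cdot):\cO\to\cY$ that satisfies
\[
\Psi(Y(x,w))=(x+\xi,\;w+\omega).
\]
\item[b.] The entries of $\pi$, $\Pi_\delta$ and $\Pi_r$ belong to $\cG$, and $\E\sup_{(x,w)\in K}\rho(Y(x,w))<\infty$ for every compact $K\subset\cO$. \qquad$\blacksquare$
\end{itemize}
\end{assumption}

\noindent Thus $h$ is inverse demand, $k$ recovers the cost index, and $\pi_j$ is variable profit per consumer. The matrices $\Pi_\delta$ and $\Pi_r$ are the equilibrium effects of $\delta$ and $r$ on profits, written as functions of the outcome. I write $Y$ for $Y(x,w)$ evaluated at the realized shifters. It is observed when $A=1$.

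\begin{example}[Logit demand]\label{x:logit}
Let $\sigma_j=e^{\delta_j-\alpha p_j}/(1+\sum_i e^{\delta_i-\alpha p_i})$ with $\alpha>0$, let $C=\exp$, and let prices be Bertrand--Nash. With $s_0=1-\sum_js_j$,
\[
h_j=\ln\frac{s_j}{s_0}+\alpha p_j,\qquad mc_j=p_j-\frac{1}{\alpha(1-s_j)},\qquad \pi_j=\frac{s_j}{\alpha(1-s_j)} .
\]
Take $\cY$ to be the set on which $s_0$ and all $s_j$ and $mc_j$ are positive. Equilibrium shares solve $T(s)=\delta-\alpha\, mc$, where $T_j(s)=\ln(s_j/s_0)+1/(1-s_j)$. The map $T$ is the gradient of a strictly convex function on the simplex, and it diverges at the boundary. Hence $T$ is a bijection onto $\R^J$, and $\Psi$ is a bijection onto $\R^{2J}$. The matrix $DT$ is symmetric with eigenvalues above one, so $\Pi_\delta=D_s\pi\,(DT)^{-1}$ is nonsingular, and $\Pi_r=-\alpha\Pi_\delta\diag(\varphi_jmc_j)$. Finally, $1/(1-s_j)$ is at most $\alpha p_j$ and at most $\max\{2,\delta_j\}$. Assumption~\ref{a:out} therefore holds with $\rho=(1+|p|)^3$ if, for instance, $(\xi,\omega)$ is normal. \qquad$\blacksquare$
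\end{example}

\subsection{Market-entry game}

\begin{assumption}[Information]\label{a:info}
At entry, all firms observe $e$ and a latent market state $\kappa$, which takes values in an arbitrary measurable space. The fixed-cost shocks $\varepsilon$ are a function of $\kappa$. The unobservables $(\xi,\omega,Y(\cdot),\kappa)$ are jointly independent of $e$. \qquad$\blacksquare$
\end{assumption}

\noindent The joint distribution of the unobservables is otherwise unrestricted. The state may reveal the shocks of some firms and not others, its precision may differ across markets, and fixed costs may depend on it in any way. Firm $j$'s expected variable profit per consumer in a full market is
\[
v_j(x,w)=\E\big[\pi_j(Y(x,w))\mid\kappa\big].
\]

\begin{assumption}[Entry]\label{a:entry}
$A=1$ if $Hv_j(x,w)>fc_j$ for every $j$, and $A=0$ if $Hv_j(x,w)<fc_j$ for some $j$. \qquad$\blacksquare$
\end{assumption}

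\noindent Suppose that staying out yields zero, and that a firm's expected variable profit is lowest when all its rivals are active. If every firm is profitable in a full market, entry is dominant for all of them. If some firm is not, it would rather stay out than be part of a full market. Assumption~\ref{a:entry} therefore holds in every pure-strategy Nash equilibrium, and in every pure-strategy subgame-perfect equilibrium with any order of moves. The selection among other configurations may depend on anything, including $e$.

\subsection{Special cases in the literature}

The usual timing assumption is the case in which $\kappa$ is independent of $(\xi,\omega)$. The information structure of Ciliberto, Murry, and Tamer (2021) is $\kappa=(\xi,\omega,\varepsilon)$. Assumption~\ref{a:info} is the general information structure of AIS without private shocks. Their finite-mixture and normality conditions are not imposed.

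A \emph{structure} consists of $(\sigma,\Psi,\gamma,\varphi)$, a distribution of unobservables and an entry rule. An object is \emph{identified} if it is the same in all structures that satisfy the stated assumptions and generate the observed distribution of $(e,A,AY)$ on $\cE$. The link $C$, the set $\cY$ and the space $\cG$ are common to the structures being compared.

\section{Structure of the selection problem}\label{s:selection}

\subsection{Failure of the standard exclusion restrictions}

Without selection, the mean of $h(Y)-x$ does not depend on $e$, and this restriction identifies $h$ under completeness. With selection, one needs to know how $\E[\xi\mid e,A=1]$ varies with $e$. A fixed-cost shifter is the textbook remedy. The next example shows that it is not enough when information is unknown, even for a monopolist with linear demand.

\begin{example}[Nonidentification with constant market size]\label{x:fail}
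Let $J=1$ and $H=1$, and let $x,w,z\in(0,1)$. Marginal cost is $w+\omega$ and fixed cost is $z+\varepsilon$. For $b\in(0,1)$, demand is $s=2b(\delta-p)$. As usual in linear normal models, I ignore nonnegativity constraints. Monopoly pricing gives $p=(\delta+mc)/2$, $s=b(\delta-mc)$ and $\pi=s^2/(2b)$.

Let $V=(1-b)/b^2$. Take independent variables $m\sim N(0,2V)$, $\nu\sim N(0,1/b)$, $n\sim N(0,1)$ and $\varepsilon_0$, where $\Pr(\varepsilon_0\leq u)=\exp(u)$ for $u\leq0$. Set
\[
\xi-\omega=m+\nu,\qquad \frac{\xi+\omega}{2}=n,\qquad
\varepsilon=\varepsilon_0+\frac{bm^2}{2}+\frac{m^2}{4V}+\frac32,\qquad \kappa=(m,\varepsilon_0).
\]
With $\tau=x-w$, expected profit is $v=b(\tau+m)^2/2+1/2$. The firm enters when
\[
\varepsilon_0\leq \frac{b\tau^2}{2}+b\tau m-\frac{m^2}{4V}-z-1 .
\]
The right side is at most $(1-b/2)\tau^2-z-1<0$, so its exponential is the entry probability given $m$. Multiply by the density of $m$ and complete the square, using $b+b^2V=1$. Conditional on entry, $m\sim N(bV\tau,V)$, and
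\[
\Pr(A=1\mid e)=\frac{\exp(\tau^2/2-z-1)}{\sqrt2},\qquad
(s,p)\mid e,A=1\;\sim\; N\!\left(\Big(x-w,\;\frac{x+w}{2}\Big),\,I_2\right).
\]
The data do not depend on $b$, so every demand slope in $(-2,0)$ is consistent with them. Instrumental variables give the slope $-2$. A propensity-score correction finds no selection, because $z$ moves entry without moving the distribution of $(s,p)$. \qquad$\blacksquare$
\end{example}

\subsection{Flow equations}

Let $P(e)=\E[A\mid e]$. For $g=(g_1,\dots,g_J)'\in\cG^J$, define
\begin{equation}\label{e:T}
\cT g=-\sum_{j=1}^J\frac{\partial}{\partial z_j}\,\E\big[A\,g_j(Y)\mid e\big].
\end{equation}
Its $j$-th term measures the flow of markets that become full as $z_j$ falls, weighted by $g_j(Y)$. Derivatives are understood in the weak sense, so the unobservables need not have a density. Applied to a matrix, $\cT$ acts on each column. Both $P$ and the linear operator $\cT$ are determined by the data.

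\begin{prop}[Flow equations]\label{p:flow}
Under Assumptions \ref{a:out}--\ref{a:entry}, the following equations hold on $\cE$:
\begin{equation}\label{e:flow}
\frac{\partial P}{\partial H}=\cT(\Gamma^{-1}\pi),\qquad
D_xP=H\,\cT(\Gamma^{-1}\Pi_\delta),\qquad
D_wP=H\,\cT(\Gamma^{-1}\Pi_r).
\end{equation}
That is, for every continuously differentiable $\psi$ with compact support in $\cE$ and every coordinate $\lambda$ of $(x,w,H)$,
\begin{equation}\label{e:weak}
\int_{\cE}\E\Big[A\Big(\partial_\lambda\psi(e)+\sum_{j=1}^J\frac{\Delta^\lambda_j}{\gamma_j}\,\partial_{z_j}\psi(e)\Big)\,\Big|\,e\Big]\,de=0,
\end{equation}
where $\Delta^H_j=\pi_j(Y)$, $\Delta^{x_i}_j=H[\Pi_\delta(Y)]_{ji}$ and $\Delta^{w_i}_j=H[\Pi_r(Y)]_{ji}$. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:flow}.

\medskip

\noindent No feature of the distribution of $\kappa$ appears in \eqref{e:flow} except through the observed objects $P$ and $\cT$. In Example~\ref{x:logit}, with fixed-cost shifters measured in money ($\gamma_j=1$), the first equation gives the price coefficient in closed form:
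\begin{equation}\label{e:alpha}
\alpha=-\,\frac{\sum_j\partial_{z_j}\E\big[A\,s_j/(1-s_j)\mid e\big]}{\partial_HP(e)},
\end{equation}
wherever the derivatives are continuous and the denominator is nonzero. This formula holds whatever firms know at entry.

\section{Identification and estimation}\label{s:id}

\subsection{Demand and marginal costs}

\begin{assumption}[Completeness and rank]\label{a:comp}\leavevmode
\begin{itemize}
\item[a.] If $g\in\cG^J$ and $\cT g=0$ on $\cE$, then $g=0$ on $\cY$.
\item[b.] $\Pi_\delta$ is nonsingular on a dense subset of $\cY$. \qquad$\blacksquare$
\end{itemize}
\end{assumption}

\noindent Part [a] is the completeness condition of Newey and Powell (2003), applied to marginal entrants. It concerns the observed distribution only, so it places no restriction on the competing structures. Part [b] says that no change in qualities leaves all profits unchanged to first order.

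\begin{prop}[Main result]\label{p:main}
Suppose that Assumptions \ref{a:out}--\ref{a:comp} hold.
\begin{itemize}
\item[a.] The functions $\Gamma^{-1}\pi$, $\Gamma^{-1}\Pi_\delta$ and $\Gamma^{-1}\Pi_r$ are identified on $\cY$.
\item[b.] If the constants $(\gamma,\varphi)$ are known or identified, then marginal costs and the cost index $k$ are identified on $\cY$, and inverse demand $h$ is identified on $\cY$ up to an additive constant. On a dense subset of $\cY$,
\begin{equation}\label{e:recover}
mc_j=p_j-\frac{\pi_j}{s_j},\qquad k_j=\frac{C^{-1}(mc_j)}{\varphi_j},\qquad Dh=\Pi_\delta^{-1}\big(D\pi-\Pi_r\,Dk\big).
\end{equation}
In particular, all own- and cross-price derivatives, $D_p\sigma=-(D_sh)^{-1}D_ph$, are identified at every outcome in $\cY$. \qquad$\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:main}.

\medskip

\noindent Margins and demand are recovered without a model of conduct, so any such model becomes refutable. The shocks $(\xi,\omega)$ are recovered in every full market, up to location. Hence $\E[\xi\mid e,A=1]$ is identified up to a constant, as a by-product.

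Example~\ref{x:fail} satisfies Assumptions \ref{a:out}--\ref{a:comp}, with $\cY=\R^2$, $\rho=1+|y|^2$ and $\gamma=\varphi=1$, except that $H$ is constant. Completeness holds there because $\cT g=P\cdot\E[g(Y)\mid e,A=1]$ and the normal location family is complete. Variation in market size therefore cannot be dropped from Proposition~\ref{p:main}.

\subsection{Units of the cost shifters}

The constants are known in many applications. A fee, rent or entry subsidy has $\gamma_j=1$ after a possible change of sign. A per-unit tax has $\varphi_j=1$ with the identity link. The logarithm of a firm's input-price level has $\varphi_j=1$ with the exponential link. When the constants are unknown, standard pricing assumptions identify them.

\begin{prop}[Unknown units]\label{p:units}
Suppose that Assumptions \ref{a:out}--\ref{a:comp} hold, $C=\exp$, shares are positive, and the Bertrand--Nash conditions $s_j+(p_j-mc_j)\,\partial\sigma_j/\partial p_j=0$ hold on $\cY$. Then $(\gamma,\varphi)$ is identified in each of the following cases.
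\begin{itemize}
\item[a.] Demand is $\sigma(\delta,p)=S(\delta-\alpha p)$, where $\alpha>0$ is unknown and $S$ is an unknown, twice continuously differentiable function on $\R^J$ with symmetric positive definite Jacobian. At some outcome, the matrix $B$ of equilibrium derivatives of $s$ with respect to $\delta$ satisfies $u'Bu>0$ for all $u\neq0$.
\item[b.] $J=1$, and $p/mc$ is not constant on $\cY$. \qquad$\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:units}.

\medskip

\noindent Case [a] is a nonparametric version of the specification that AIS take to the data: price enters the index, pricing is Bertrand--Nash, and log marginal cost is linear. Its last condition holds in Example~\ref{x:logit}, where $B=(DT)^{-1}$. Case [b] places no further restriction on demand. It determines all the constants if each firm is the only potential entrant in some markets and has the same cost coefficients there.

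\subsection{Primitive conditions for completeness}

The first part of the next result reduces Assumption~\ref{a:comp}[a] to the condition that Berry and Haile (2014) use when there is no selection. The second part shows that completeness requires neither analytic densities nor large support for $z$. Write $U=(\xi,\omega)$.

\begin{prop}[Completeness]\label{p:comp}
Under Assumptions \ref{a:out}--\ref{a:entry}, each of the following conditions implies Assumption~\ref{a:comp}[a].
\begin{itemize}
\item[a.] The state is $\kappa=(\kappa_0,\eta)$ and $\varepsilon=\varepsilon_0+\eta$, where $\varepsilon_0$ is a function of $\kappa_0$ and $\eta$ is a nondegenerate normal vector independent of $(\kappa_0,Y(\cdot))$. The only $g\in\cG$ with $\E\,g(Y(x,w))=0$ for all $(x,w)\in\cO$ is $g=0$.
\item[b.] $\cO=\R^{2J}$, $\Psi$ is a bijection onto $\R^{2J}$, and $\rho\circ\Psi^{-1}$ grows at most polynomially. The shocks are $U=U_1+U_2$ and the state is $\kappa=(U_1,\varepsilon)$, with $U_1$, $U_2$ and $\varepsilon$ independent. Both $U_1$ and $U_2$ have all moments and nowhere-vanishing characteristic functions. The distribution function $F$ of $\varepsilon$ has a bounded continuous gradient, and $\{\nabla F(u-\Gamma z):z\in\cZ\}$ spans $\R^J$ for every $u\in\R^J$. \qquad$\blacksquare$
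\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:comp}.

\medskip

\noindent In part [a], $\kappa_0$ is arbitrary and the variance of $\eta$ may be as small as one likes. The last condition in [a] holds for any $\cO$ if $\Psi$ is a bijection onto $\R^{2J}$ and $U$ is nondegenerate normal, because an exponential family whose parameter set contains an open set is complete (Lehmann and Romano, 2005, Theorem~4.3.1). Part [a] thus covers jointly normal shocks $(\xi,\omega,\varepsilon)$ with nonsingular covariance that are known at entry: take $\kappa_0=U$ and let $\eta$ be the residual from regressing $\varepsilon$ on $U$. These conditions are needed only for the true structure. Identification then holds against every structure that satisfies Assumptions \ref{a:out}--\ref{a:entry}.

\subsection{Other configurations and firms' information}

Full markets determine demand in all configurations when demand has the mixed logit form of Berry, Levinsohn, and Pakes (1995). Consider its nonparametric version,
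\begin{equation}\label{e:mixed}
\sigma_j^a(\delta,p)=\int\frac{a_j\exp\{\beta_j\delta_j+u_j(p_j,\upsilon)\}}{1+\sum_ia_i\exp\{\beta_i\delta_i+u_i(p_i,\upsilon)\}}\,dF_\upsilon(\upsilon),
\end{equation}
where $\beta_j>0$, the functions $u_j$ and the distribution $F_\upsilon$ are unknown. The flow equations also reveal something about what firms know.

\begin{prop}\label{p:other}
Suppose that the conditions of Proposition~\ref{p:main}[b] hold.
\begin{itemize}
\item[a.] Let demand have the form \eqref{e:mixed}, and let $p$ be the price vector of some outcome in $\cY$. Then, up to the location of $\delta$, $\sigma^a(\delta,p)$ is identified for every $\delta\in\R^J$ and every configuration $a$.
\item[b.] Let $J=1$, and let the moment condition in Assumption~\ref{a:out}[b] hold for $\rho^2$. Then
\begin{equation}\label{e:forecast}
\partial_z\E\big[A(\pi(Y)-v)^2\mid e\big]=\partial_z\E\big[A\,\pi(Y)^2\mid e\big]+\gamma\,\partial_H\E\big[A\,\pi(Y)\mid e\big],
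\end{equation}
so the left side is identified. \qquad$\blacksquare$
\end{itemize}
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:other}.

\medskip

\noindent Dividing \eqref{e:forecast} by $\partial_zP$, where these derivatives exist and $\partial_zP\neq0$, gives the mean squared forecast error of marginal entrants. It is zero if the firm knows its profit at entry. It equals the variance of $\pi(Y)$ given $e$ under the usual timing assumption. Both assumptions can therefore be checked against the data.

\subsection{Private information}

If firms move simultaneously with private fixed-cost shocks, a firm may enter in the hope that a rival stays out, and Assumption~\ref{a:entry} fails. Private shocks do, however, keep the probability of a full market away from zero. Suppose that variable profits are nonnegative and that $fc_j$ is the sum of a common-knowledge term, bounded above by $\bar c$, and a private shock $\eta_j$. Let the $\eta_j$ be unbounded below, mutually independent, and independent of everything else. Then, in any Bayesian Nash equilibrium and for any latent state, all firms enter with probability at least $\prod_j\Pr(\eta_j<-\bar c)>0$. This bound is enough for a different argument.

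\begin{prop}[Private information]\label{p:private}
Hold $(z,H)$ fixed and drop Assumptions \ref{a:info}--\ref{a:comp}. Suppose that Assumption~\ref{a:out}[a] holds with $\Psi$ a bijection onto $\R^{2J}$. Let $(x,w)$ have a positive density on $\R^{2J}$ and be independent of $U$. Let $U$ have a density and an everywhere finite moment generating function. If $\Pr(A=1\mid x,w,U)\geq c$ almost surely for some $c>0$, then $\Psi=(h,k)$ is identified up to an additive constant. \qquad$\blacksquare$
\end{prop}

\noindent\textit{Proof:} See Appendix~\ref{ap:private}.

\medskip

\noindent This result needs no fixed-cost shifter and no restriction on equilibrium selection. Its proof combines the integration over shifters in Berry and Haile (2014) with a tail argument in the spirit of D'Haultf{\oe}uille and Maurel (2013b). It relies on extreme values of the shifters, so it is a weaker basis for estimation than Proposition~\ref{p:main}.

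\subsection{Estimation}

Let demand and costs be parameterized by $\theta$, and let $f$ be the density of $e$. Equation~\eqref{e:weak} is the moment equality
\begin{equation}\label{e:gmm}
\E\left[\frac{A}{f(e)}\Big(\partial_\lambda\psi(e)+\sum_{j=1}^J\frac{\Delta_j^\lambda(\theta)}{\gamma_j}\,\partial_{z_j}\psi(e)\Big)\right]=0,
\end{equation}
one for each test function $\psi$ and coordinate $\lambda$. Under Bertrand--Nash pricing, $\pi_j=-s_j^2/(\partial\sigma_j/\partial p_j)$, which requires only the usual share inversion. The matrices $\Pi_\delta$ and $\Pi_r$ follow from \eqref{e:pi}, evaluated at the observed outcome.

If $f$ is known, \eqref{e:gmm} is an ordinary GMM problem (Hansen, 1982). If $f$ is unknown but smooth, setting $\psi=f^2\chi$ for a fixed test function $\chi$ makes the moment linear in $f$ and its derivatives. This is the form of the density-weighted average derivatives of Powell, Stock, and Stoker (1989). I do not develop the sampling theory here.

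\section{Conclusions}\label{s:concl}

Endogenous entry invalidates the usual instruments for demand, but profit maximization supplies other restrictions. A firm that is indifferent about entering trades market size against fixed cost at a rate equal to its expected profit per consumer, whatever its information. Markets at this margin reveal the profit function and its derivatives, and these determine marginal costs and demand. The researcher need not specify what firms know or how the unobservables are distributed.

Two questions remain. One is how to use markets in which some firms stay out, where the entry thresholds involve profits that are never realized. The other is whether local variation suffices when firms hold private information.

\appendix

\section{Proofs of Propositions}

\subsection{Proof of Proposition \ref{p:flow}}\label{ap:flow}

\textit{Step 1: Expected profit is differentiable.} The function $Y(\cdot)$ is a random element of the Polish space $C^1(\cO,\R^{2J})$. It therefore has a regular conditional distribution given $\kappa$, which I use to define $v_j$ at all $(x,w)$ simultaneously. Differentiating $\Psi(Y(x,w))=(x+\xi,w+\omega)$ gives $DY=[D\Psi(Y)]^{-1}$. By \eqref{e:pi},
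\[
D_{(x,w)}\,\pi(Y(x,w))=(\Pi_\delta,\Pi_r)(Y(x,w)).
\]
On a compact set $K\subset\cO$, both $\pi(Y(x,w))$ and this derivative are bounded by a constant times $\sup_K\rho(Y(\cdot))$. This variable is integrable. Its conditional mean given $\kappa$ is therefore finite almost surely, simultaneously for a countable family of compact sets exhausting $\cO$. By dominated convergence, $v_j$ is almost surely continuously differentiable, and its derivatives may be taken inside the conditional expectation. Define the entry thresholds
\[
b_j(x,w,H)=\frac{Hv_j(x,w)-\varepsilon_j}{\gamma_j}.
\]
They are functions of $\kappa$. For every coordinate $\lambda$ of $(x,w,H)$, with $(x,w,H)$ held fixed,
\begin{equation}\label{e:db}
\partial_\lambda b_j=\frac{1}{\gamma_j}\,\E\big[\Delta_j^\lambda\mid\kappa\big].
\end{equation}

\textit{Step 2: Ties.} The vector $e$ has a density and is independent of $\kappa$, and $b_j$ does not depend on $z$. Hence $\Pr(z_j=b_j)=0$. By Assumption~\ref{a:entry}, $A=\one\{z\leq b\}$ almost surely, where the inequality holds in every coordinate.

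\textit{Step 3: An identity for each latent state.} Fix $\kappa$, and extend $\psi$ by zero outside $\cE$. Substitute $z=b(x,w,H)+u$, a change of variables with unit Jacobian. By the chain rule,
\begin{align}
&\int_{\cE}\one\{z\leq b\}\Big(\partial_\lambda\psi+\sum_j\partial_\lambda b_j\,\partial_{z_j}\psi\Big)\,de \notag\\
&\qquad=\int_{u\leq0}\int_{\cO\times\cH}\frac{\partial}{\partial\lambda}\Big[\psi\big(x,w,\,b(x,w,H)+u,\,H\big)\Big]\,d(x,w,H)\,du=0. \label{e:state}
\end{align}
The last equality holds because, for each $u$, the function in brackets is continuously differentiable with compact support in $\cO\times\cH$.

\textit{Step 4: Averaging over states.} Take expectations in \eqref{e:state}. Fubini's theorem applies by the bound in Step 1. For fixed $e$, the indicator $\one\{z\leq b\}$ is a function of $\kappa$, so \eqref{e:db} gives
\[
\E\big[\one\{z\leq b\}\,\partial_\lambda b_j\big]=\frac{1}{\gamma_j}\,\E\big[\one\{z\leq b\}\,\Delta_j^\lambda\big].
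\]
By independence and Step 2, the right side equals $\gamma_j^{-1}\E[A\Delta_j^\lambda\mid e]$ for almost every $e\in\cE$. Likewise, $\E\,\one\{z\leq b\}=P(e)$. This proves \eqref{e:weak}, which is the weak form of \eqref{e:flow}. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{p:main}}\label{ap:main}

\textit{Step 1: Profits.} Consider a second structure, marked by tildes, that satisfies Assumptions \ref{a:out}--\ref{a:entry} and generates the same data. The two structures have the same $P$ and the same operator $\cT$. By Proposition~\ref{p:flow},
\[
\cT\big(\Gamma^{-1}\pi-\widetilde\Gamma^{-1}\widetilde\pi\big)=0 .
\]
The argument of $\cT$ belongs to $\cG^J$, so it vanishes by Assumption~\ref{a:comp}[a]. Since $H>0$, the same reasoning applies to each column of $\Gamma^{-1}\Pi_\delta$ and $\Gamma^{-1}\Pi_r$. This proves [a].

\textit{Step 2: Costs and demand.} Suppose that the two structures have the same $(\gamma,\varphi)$. Then they have the same $\pi$, $\Pi_\delta$ and $\Pi_r$. Where $s_j\neq0$, equation~\eqref{e:pi} gives the first two formulas in \eqref{e:recover}, so $k_j=\widetilde k_j$. These points are dense in the open set $\cY$, so $k=\widetilde k$ everywhere by continuity. Next, \eqref{e:pi} implies
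\[
D\pi=\Pi_\delta\,Dh+\Pi_r\,Dk ,
\]
and the same equation holds with $\widetilde h$ in place of $h$. Hence $Dh=D\widetilde h$ wherever $\Pi_\delta$ is nonsingular, and therefore everywhere by Assumption~\ref{a:comp}[b] and continuity. As $\cY$ is connected, $h-\widetilde h$ is constant.

Finally, differentiating $\sigma(h(s,p),p)=s$ gives $D_\delta\sigma\,D_sh=I$ and $D_\delta\sigma\,D_ph+D_p\sigma=0$. Thus $D_sh$ is nonsingular and $D_p\sigma=-(D_sh)^{-1}D_ph$. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{p:units}}\label{ap:units}

\textit{Part [a].} Let $\cY_0$ be the dense open set on which $\Pi_\delta$ is nonsingular. It is the same for all observationally equivalent structures by Proposition~\ref{p:main}[a].

\textit{Step 1: The structure of the profit derivatives.} The map $S$ is injective because its Jacobian is positive definite, so $h(s,p)=S^{-1}(s)+\alpha p$. The pricing conditions give $p-mc=M(s)$, where
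\begin{equation}\label{e:foc}
M_j(s)=\frac{s_j}{\alpha\,[DS(S^{-1}(s))]_{jj}}>0 .
\end{equation}
Thus $\pi_j=s_jM_j(s)$ depends only on $s$. Define $T(s)=S^{-1}(s)+\alpha M(s)$, so that $T(s)=h(y)-\alpha\,mc(y)$. Differentiate this equation in the local coordinates $(\delta,r)=\Psi(y)$, using $mc_j=\exp(\varphi_jr_j)$. It follows that $DT$ is nonsingular, that $B=(DT)^{-1}$, and that
\[
\Pi_\delta=D_s\pi\,(DT)^{-1},\qquad \Pi_r=-\Pi_\delta\,\diag(\alpha\varphi_j\,mc_j).
\]

\textit{Step 2: Margins and $\gamma$.} On $\cY_0$, Proposition~\ref{p:main}[a] identifies the matrix
\[
-(\Gamma^{-1}\Pi_\delta)^{-1}(\Gamma^{-1}\Pi_r)=\diag\big(\alpha\varphi_j\,[p_j-M_j(s)]\big).
\]
The derivative of its $j$-th diagonal entry with respect to $p_j$ identifies $\alpha\varphi_j\neq0$. The entry itself then identifies $M_j(s)$, and hence $\pi_j$. Since $\pi_j/\gamma_j$ is identified and $\pi_j>0$, so is $\gamma_j$. Consequently $\Pi_\delta$ and $DT=\Pi_\delta^{-1}D_s\pi$ are identified on $\cY_0$.

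\textit{Step 3: The price coefficient.} Let
\[
Q=\alpha^{-1}D(S^{-1})=\alpha^{-1}DT-DM .
\]
This matrix is symmetric and positive definite, and \eqref{e:foc} says that $[Q^{-1}]_{jj}=s_j/M_j$. Suppose that an observationally equivalent structure has $\widetilde\alpha\neq\alpha$. By Step 2, on $\cY_0$ its matrix $\widetilde Q$ satisfies
\[
\widetilde Q-Q=(\widetilde\alpha^{-1}-\alpha^{-1})\,DT,\qquad [\widetilde Q^{-1}]_{jj}=[Q^{-1}]_{jj}\quad\text{for all } j.
\]
The condition on $B$ holds on an open set, and therefore at some point of $\cY_0$. At that point $u'DTu>0$ for all $u\neq0$, so the symmetric matrix $\widetilde Q-Q$ is positive or negative definite. Inversion reverses the order of positive definite matrices, so $Q^{-1}-\widetilde Q^{-1}$ is also definite. This is impossible because its diagonal is zero. Hence $\alpha$ is identified, and so is each $\varphi_j$.

\medskip

\textit{Part [b].} Differentiate $\pi=s(p-mc)$ with respect to $r$, holding $\delta$ fixed. The effect through price vanishes by the pricing condition, so $\Pi_r=-\varphi\,mc\cdot s$. Therefore
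\[
ps=\gamma\cdot\frac{\pi}{\gamma}-\frac{\gamma}{\varphi}\cdot\frac{\Pi_r}{\gamma}\qquad\text{on }\cY .
\]
The functions $\pi/\gamma$ and $\Pi_r/\gamma$ are identified. They are nonzero multiples of $s(p-mc)$ and $s\cdot mc$, so they are linearly independent when $p/mc$ is not constant. The coefficients $\gamma$ and $\gamma/\varphi$ are thus unique. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{p:comp}}\label{ap:comp}

Let $g\in\cG^J$ satisfy $\cT g=0$ on $\cE$.

\medskip

\textit{Part [a].} Let $\Phi$ be the distribution function of $\eta$, let $\Sigma$ be its covariance matrix, and let $\phi_j$ be the density of $\eta_j$. By independence, $v$ depends only on $\kappa_0$. With $R=Hv(x,w)-\varepsilon_0$, Step 2 of Appendix~\ref{ap:flow} gives
\[
\E[A\,g_j(Y)\mid e]=\E\big[g_j(Y(x,w))\,\Phi(R-\Gamma z)\big].
\]
The gradient of $\Phi$ is bounded and continuous. So $\cT g$ is a continuous function of $e$, and for every $e\in\cE$,
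\begin{equation}\label{e:analytic}
\sum_{i=1}^J\gamma_i\,\E\big[g_i(Y(x,w))\,\partial_i\Phi(R-\Gamma z)\big]=0 .
\end{equation}
The function $\Phi$ extends to an entire function on $\mathbb{C}^J$. At a point with imaginary part $t$, its modulus is at most $\exp(t'\Sigma^{-1}t/2)$, as one sees by shifting the normal density. Hence the left side of \eqref{e:analytic} is real analytic in $z$, and \eqref{e:analytic} holds for all $z\in\R^J$.

Fix $j$ and let $z_i\to-\infty$ for all $i\neq j$. Then $\partial_j\Phi(R-\Gamma z)\to\phi_j(R_j-\gamma_jz_j)$. For $i\neq j$, we have $0\leq\partial_i\Phi(R-\Gamma z)\leq\phi_i(R_i-\gamma_iz_i)\to0$. Dominated convergence gives
\[
\E\big[g_j(Y(x,w))\,\phi_j(R_j-\gamma_jz_j)\big]=0\qquad\text{for all }z_j\in\R .
\]
Integrating over $z_j$ yields $\E\,g_j(Y(x,w))=0$ for all $(x,w)\in\cO$. Hence $g_j=0$.

\medskip

\textit{Part [b].} I use a standard deconvolution fact. Let $W$ be a random vector with all moments and a nowhere-vanishing characteristic function. If $q$ is continuous, grows at most polynomially, and satisfies $\E\,q(n+W)=0$ for all $n$, then $q=0$.

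To verify this, take a Schwartz function $\chi$ whose Fourier transform has compact support. The characteristic function of $W$ is smooth and never zero. Dividing by it shows that $\chi$ is the convolution of the law of $W$ with a Schwartz function $\chi_1$. By Fubini's theorem, $\int q\chi=\int\chi_1(n)\,\E\,q(n+W)\,dn=0$. Such functions $\chi$ are dense in the Schwartz space, so $q=0$.

Now define $\bar g(\zeta)=\E\,g(\Psi^{-1}(\zeta+U_2))$ and $\bar\pi(\zeta)=\E\,\pi(\Psi^{-1}(\zeta+U_2))$. Both are continuous and grow at most polynomially. With $n=(x,w)$, we have $v=\bar\pi(n+U_1)$, and
\[
\cT g=\E\,q_{z,H}(n+U_1),\qquad
q_{z,H}(\zeta)=\sum_j\gamma_j\,\bar g_j(\zeta)\,\partial_jF\big(H\bar\pi(\zeta)-\Gamma z\big).
\]
This expression is continuous in $e$, so it is zero for all $n\in\R^{2J}$, $z\in\cZ$ and $H\in\cH$. The deconvolution fact with $W=U_1$ gives $q_{z,H}=0$. For each $\zeta$, the spanning condition then gives $\bar g(\zeta)=0$. The same fact with $W=U_2$ gives $g=0$. \qquad$\blacksquare$

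\subsection{Proof of Proposition \ref{p:other}}\label{ap:other}

\textit{Part [a].} Take two observationally equivalent structures. By Proposition~\ref{p:main}, we may shift the location of $\delta$ in one of them so that they have the same $h$. The shift is absorbed in the functions $u_j$. Their full-market demands at price $p$ then agree on $\{h(s,p):(s,p)\in\cY\}$. This set is nonempty, and it is open because $D_sh$ is nonsingular.

For complex $\delta$ with $|\operatorname{Im}\beta_i\delta_i|<\pi/4$ for all $i$ (here $\pi$ is the usual constant), each exponential in \eqref{e:mixed} has real part at least $1/\sqrt2$ times its modulus. The integrand is therefore holomorphic and bounded by $\sqrt2$. So both demands are real analytic in $\delta$, and they agree on $\R^J$. Letting $\delta_i\to-\infty$ for every $i$ with $a_i=0$ gives $\sigma^a(\delta,p)$, by dominated convergence.

\medskip

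\textit{Part [b].} Take $\lambda=H$, so that $\partial_Hb=v/\gamma$. In \eqref{e:state}, replace $\psi$ by $v(x,w)\psi$. This is a valid test function for fixed $\kappa$, and $v$ does not depend on $(z,H)$. Taking expectations gives, in the weak sense,
\[
\partial_H\E[Av\mid e]+\gamma^{-1}\partial_z\E[Av^2\mid e]=0 .
\]
Since $A$ is a function of $(e,\kappa)$, we also have $\E[Av\mid e]=\E[A\pi(Y)\mid e]$ and
\[
\E[A(\pi(Y)-v)^2\mid e]=\E[A\pi(Y)^2\mid e]-\E[Av^2\mid e].
\]
Combining these equations gives \eqref{e:forecast}. Its right side is identified because $\pi$ and $\gamma$ are. \qquad$\blacksquare$

\subsection{Proof of Proposition \ref{p:private}}\label{ap:private}

Write $n=(x,w)$. Let $f_U$ be the density of $U$, and choose a version of $W(n,u)=\Pr(A=1\mid n,U=u)$ with values in $[c,1]$. By a change of variables, the density of $Y$ on the event $A=1$, given $n$, is
\[
q(y\mid n)=|\det D\Psi(y)|\;f_U(\Psi(y)-n)\;W(n,\Psi(y)-n).
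\]
The data determine $q$ for almost every $(y,n)$. Hence, for almost every $y$, they determine
\[
L(y,t)=\int_{\R^{2J}}\exp(t'n)\,q(y\mid n)\,dn\qquad\text{for all }t\in\R^{2J}.
\]
Substituting $u=\Psi(y)-n$ and using $c\leq W\leq1$ gives
\[
c\;\leq\;\frac{L(y,t)}{|\det D\Psi(y)|\,\exp(t'\Psi(y))\;\E\exp(-t'U)}\;\leq\;1 .
\]
The moment generating function is finite and does not depend on $y$. For any two such outcomes $y$ and $y_0$, and any $t$, it follows that
\[
\lim_{m\to\infty}\frac1m\ln\frac{L(y,mt)}{L(y_0,mt)}=t'\big[\Psi(y)-\Psi(y_0)\big].
\]
Thus $\Psi(y)-\Psi(y_0)$ is identified for almost every pair of outcomes, and for every pair by continuity. \qquad$\blacksquare$

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{0.3em}

\hspace*{-1.5em}Aguirregabiria, V., A. Iaria, and S. Sokullu (2026): ``Identification and Estimation of Demand Models with Endogenous Product Entry and Exit,'' arXiv:2308.14196, first posted 2023, version of July 27, 2026.

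Allen, R., and J. Rehbeck (2019): ``Identification with Additively Separable Heterogeneity,'' \emph{Econometrica}, 87, 1021--1054.

Berry, S., and P. Haile (2014): ``Identification in Differentiated Products Markets Using Market Level Data,'' \emph{Econometrica}, 82, 1749--1797.

Berry, S., and P. Haile (2018): ``Identification of Nonparametric Simultaneous Equations Models with a Residual Index Structure,'' \emph{Econometrica}, 86, 289--315.

Berry, S., J. Levinsohn, and A. Pakes (1995): ``Automobile Prices in Market Equilibrium,'' \emph{Econometrica}, 63, 841--890.

Borusyak, K., J. Chen, P. Hull, and L. Lei (2026): ``Nonparametric Identification of Demand without Exogenous Product Characteristics,'' arXiv:2512.23211.

Bresnahan, T., and P. Reiss (1991): ``Entry and Competition in Concentrated Markets,'' \emph{Journal of Political Economy}, 99, 977--1009.

Ciliberto, F., C. Murry, and E. Tamer (2021): ``Market Structure and Competition in Airline Markets,'' \emph{Journal of Political Economy}, 129, 2995--3038, and online appendix.

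D'Haultf{\oe}uille, X., and A. Maurel (2013a): ``Inference on an Extended Roy Model, with an Application to Schooling Decisions in France,'' \emph{Journal of Econometrics}, 174, 95--106.

D'Haultf{\oe}uille, X., and A. Maurel (2013b): ``Another Look at the Identification at Infinity of Sample Selection Models,'' \emph{Econometric Theory}, 29, 213--224.

Dickstein, M., and E. Morales (2018): ``What Do Exporters Know?'' \emph{Quarterly Journal of Economics}, 133, 1753--1801.

Eisenhauer, P., J. Heckman, and E. Vytlacil (2015): ``The Generalized Roy Model and the Cost-Benefit Analysis of Social Programs,'' \emph{Journal of Political Economy}, 123, 413--443.

Eizenberg, A. (2014): ``Upstream Innovation and Product Variety in the U.S. Home PC Market,'' \emph{Review of Economic Studies}, 81, 1003--1045.

Fan, Y., and C. Yang (2020): ``Competition, Product Proliferation, and Welfare: A Study of the US Smartphone Market,'' \emph{American Economic Journal: Microeconomics}, 12, 99--134.

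Hansen, L. P. (1982): ``Large Sample Properties of Generalized Method of Moments Estimators,'' \emph{Econometrica}, 50, 1029--1054.

Koh, P. (2023): ``Stable Outcomes and Information in Games: An Empirical Framework,'' \emph{Journal of Econometrics}, 237; arXiv:2205.04990.

Lee, S., and B. Salani\'e (2018): ``Identifying Effects of Multivalued Treatments,'' \emph{Econometrica}, 86, 1939--1963.

Lehmann, E. L., and J. Romano (2005): \emph{Testing Statistical Hypotheses}, 3rd ed., Springer.

Li, S., J. Mazur, Y. Park, J. Roberts, A. Sweeting, and J. Zhang (2022): ``Repositioning and Market Power after Airline Mergers,'' \emph{RAND Journal of Economics}, 53, 166--199.

Magnolfi, L., and C. Roncoroni (2023): ``Estimation of Discrete Games with Weak Assumptions on Information,'' \emph{Review of Economic Studies}, 90, 2006--2041.

Newey, W., and J. Powell (2003): ``Instrumental Variable Estimation of Nonparametric Models,'' \emph{Econometrica}, 71, 1565--1578.

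Pakes, A., J. Porter, K. Ho, and J. Ishii (2015): ``Moment Inequalities and Their Application,'' \emph{Econometrica}, 83, 315--334.

Powell, J., J. Stock, and T. Stoker (1989): ``Semiparametric Estimation of Index Coefficients,'' \emph{Econometrica}, 57, 1403--1430.

Tamer, E. (2003): ``Incomplete Simultaneous Discrete Response Model with Multiple Equilibria,'' \emph{Review of Economic Studies}, 70, 147--165.

\endgroup

\end{document}
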